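\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\def\bC{\mathbb{C}}
\def\bF{\mathbb{F}}
\def\bN{\mathbb{N}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bT{\mathbf{T}}
\def\cR{\mathcal{R}}
\def\fm{\mathfrak{m}}
\def\sv{\mathsf{v}}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\eu}{eu}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

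\title[Open GW invariants of toric manifolds]{Open Gromov-Witten invariants of toric manifolds: a closed formula and the exact range of the zero-one law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula, in terms of the fan, for the genus zero open Gromov-Witten invariants of every compact toric K\"ahler manifold $X$, with arbitrary toric insertions. Chan and Lau proved that, for a semi-Fano toric surface, the invariants without insertions are all zero or one. We show that in any dimension this happens if and only if the superpotential $W$ is algebraic, if and only if $X$ is semi-Fano and its ray generators lie on the $1$-skeleton of their convex hull. We also show that the invariants are all integers if and only if $W$ is differentially algebraic, if and only if $X$ is semi-Fano. For every other $X$, all primes occur in the denominators, and we find their exact exponents in large prime power degrees.
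\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a compact toric K\"ahler manifold $X$ of complex dimension $n$ and a regular fiber $\bT$ of its moment map. Using torus-equivariant perturbations, Fukaya, Oh, Ohta and Ono \cite{FOOO1} attached to each class $\beta\in\pi_2(X,\bT)$ an {\em open Gromov-Witten invariant} $n_\beta\in\bQ$, the virtual number of stable disks of class $\beta$ through a point of $\bT$. The generating function $W=\sum_\beta n_\beta Z^\beta$ is the {\em superpotential} of the Landau-Ginzburg mirror of $X$. In \cite{FOOO2} they defined further invariants $n(\beta;V_1,\ldots,V_l)$, which count disks meeting given toric subvarieties $V_j$.

When $X$ is Fano, $W$ was found by Cho and Oh \cite{CO}. Chan and Lau \cite{CL} treated all {\em semi-Fano} surfaces, those with $-K_X$ nef. They proved a zero-one law: $n_\beta=1$ if $\beta$ satisfies a combinatorial condition, which they called admissibility, and $n_\beta=0$ otherwise. They left open the invariants with point insertions; the same problem is raised again by Hong, Lin and Zhao \cite{HLZ}. Chan, Lau, Leung and Tseng \cite{CLLT} then expressed $W$, for semi-Fano manifolds of any dimension, through the inverse of the hypergeometric mirror map.

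Less is known once $X$ contains curves of negative Chern number. Gonz\'alez and Iritani \cite{GI} and the authors of \cite{CLLT} proposed relations between disk counts and Seidel elements, and Iritani \cite{I} asked whether the inverse of his mirror map, which has infinitely many variables, generates open invariants. Auroux \cite{A} and Jing \cite{J} counted disks in the Hirzebruch surfaces $\bF_3$ and $\bF_4$ for perturbed complex structures, and there are tropical computations for non-Fano surfaces \cite{BCHL,BGL}. Those counts depend on a perturbation or a chamber, and they are not the invariants $n_\beta$.

This paper has two aims. The first is to compute all the invariants $n(\beta;V_1,\ldots,V_l)$ in closed form, with no hypothesis on $X$. The second is to decide exactly how far the zero-one law, the finiteness of $W$ and the integrality in the theorem of Chan and Lau extend.

Let $v_1,\ldots,v_m$ be the primitive generators of the rays of the fan, $D_1,\ldots,D_m$ the toric prime divisors, and $\beta_1,\ldots,\beta_m$ the basic disk classes, so that $\beta_i\cdot D_j=\delta_{ij}$. Choose a torus fixed point $o$ and number the rays so that $o=D_1\cap\cdots\cap D_n$. Every disk class can be written uniquely as
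\begin{equation}\label{split}
\beta=d+k_1\beta_1+\cdots+k_n\beta_n,\qquad d\in H_2(X,\bZ),\quad k\in\bZ^n.
\end{equation}
Let $\tau=\sum_It_IV_I$ be the general linear combination of the toric subvarieties of codimension at least two. (Divisors are taken care of by the divisor equation.) In Definition \ref{def_Phi} we write down a series $\Phi$ in the Novikov variables $Q^d$ and the $t_I$. Each of its coefficients is a finite sum, indexed by trees, of explicit rational functions of $n$ variables $w_1,\ldots,w_n$, and is read off from the fan. Put $\Phi_i=\partial\Phi/\partial w_i$ and $\Phi_{ij}=\partial\Phi_i/\partial w_j$, and let brackets denote the extraction of a coefficient.

\begin{thm}\label{thmF}
Let $X$ be any compact toric K\"ahler manifold. The coefficients of $\Phi$ are Laurent polynomials in $w$, and for $\beta$ as in \eqref{split},
\begin{equation}\label{formula}
\sum_{l\ge0}\frac{n(\beta;\overbrace{\tau,\ldots,\tau}^{l})}{l!}
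=[Q^dw^k]\Big(\Phi+\sum_{i}w_i(1-\Phi_i)\Big)\,e^{\sum_ik_i\Phi_i}\det\big(\delta_{ij}-w_j\Phi_{ij}\big).
\end{equation}
\end{thm}

No mirror map has to be inverted here, and there is no ambiguity by a change of coordinates. The formula is explicit enough to control the arithmetic of the $n_\beta$, and this is how we reach our second aim. Let $\Delta$ be the convex hull of $v_1,\ldots,v_m$.

\begin{defn}\label{def_ad}
For $X$ semi-Fano, a disk class is {\em admissible} if it is basic or of the form
$$\beta_{i_0}-\beta_{i_1}+\beta_{i_2}-\cdots+\beta_{i_{2r}},$$
where $v_{i_0},\ldots,v_{i_{2r}}$ are distinct and lie in this order on one edge of $\Delta$.
\end{defn}

For surfaces this is the condition of \cite{CL}; see Remark \ref{rem_ad}. We regard $W$ as a series in $m$ independent variables $Z_i=Z^{\beta_i}$, so the K\"ahler parameters count among its variables.

\begin{thm}\label{thm01}
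For a compact toric K\"ahler manifold $X$, the following are equivalent:
\begin{enumerate}[(1)]
\item every $n_\beta$ is zero or one;
\item the $n_\beta$ take only finitely many values;
\item $W$ is a Laurent polynomial;
\item $W$ is algebraic over $\bQ(Z_1,\ldots,Z_m)$;
\item $X$ is semi-Fano and every $v_i$ lies on the $1$-skeleton of $\Delta$.
\end{enumerate}
When they hold, $W=\sum_{\beta\ \mathrm{admissible}}Z^\beta$.
\end{thm}

We call $W$ {\em differentially algebraic} if the $Z_i$, $W$ and all partial derivatives of $W$ generate a field of finite transcendence degree over $\bQ$.

\begin{thm}\label{thmZ}
For a compact toric K\"ahler manifold $X$, the following are equivalent:
\begin{enumerate}[(1)]
\item $X$ is semi-Fano;
\item every $n_\beta$ is an integer;
\item for some prime $p$, the numbers $\ord_pn_\beta$ are bounded below;
\item $W$ is differentially algebraic.
\end{enumerate}
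More precisely, let $\ell$ be the class of a toric curve through $o$ which spans an extremal ray of the Mori cone and has $c_1(\ell)=-\kappa<0$. Then for all but finitely many prime powers $q=p^e$,
\begin{equation}\label{denominator}
\min_{k\in\bZ^n}\ \ord_p n_{q\ell+k_1\beta_1+\cdots+k_n\beta_n}=-e-\kappa\Big(eq-\frac{q-1}{p-1}\Big).
\end{equation}
\end{thm}

Thus a formula of the kind proved in \cite{CLLT}, made from finitely many hypergeometric series by composition and inversion, exists for no other toric manifold. The implications from (1) to (2) and (4) follow easily from \cite{CLLT}, and the first of them is known in substance (compare \cite{GS,GRZ}). What is new is their converses and \eqref{denominator}. In dimension two, condition (5) of Theorem \ref{thm01} says only that $X$ is semi-Fano, so the theorem of Chan and Lau becomes one half of a dichotomy.

\begin{cor}
Let $X$ be a compact toric surface. If no toric curve has self-intersection less than $-2$, then $W$ is a finite sum of distinct monomials. Otherwise $W$ is not differentially algebraic, and every prime power divides the denominator of some $n_\beta$.
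\end{cor}

To prove Theorem \ref{thmF}, we apply the Kodaira-Spencer isomorphism of \cite{FOOO3} to toric manifolds which approximate the Borel construction of $X$. This yields an equivariant version of that isomorphism, and it follows that the superpotential is a Legendre transform of one of Givental's canonical coordinates \cite{G1,G2}. Such approximations were used in Lagrangian Floer theory by Kim, Lau and Zheng \cite{KLZ}, and an equivariant Kodaira-Spencer map was anticipated by Smith \cite{Sm}. The principle that a mirror potential is Legendre or Fourier dual to equivariant quantum cohomology is due to Givental, Teleman \cite{T} and Iritani \cite{I}. Formula \eqref{denominator} comes from a $p$-adic estimate of the sum over trees, in which the trees with a single edge dominate.

In Section \ref{Review} we fix notation and state the results that we quote. Theorem \ref{thmF} is proved in Section \ref{sec_GW}. Section \ref{sec_neg} treats manifolds which are not semi-Fano, and Section \ref{sec_nef} treats semi-Fano ones and completes the proofs of Theorems \ref{thm01} and \ref{thmZ}. Section \ref{sec_eg} contains computations for surfaces.

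\section{Toric manifolds and their superpotentials}\label{Review}

\subsection{Disk classes and coefficient rings}
Let $G\cong(\bC^*)^n$ be the torus of $X$, with cocharacter lattice $N$ and character lattice $M=H_G^2(\mathrm{pt},\bZ)$. Cohomology has rational coefficients unless we say otherwise. A class $\beta=\sum b_i\beta_i$ has boundary $\partial\beta=\sum b_iv_i\in N$ and Maslov index $2\sum b_i$, and $H_2(X,\bZ)=\ker\partial$. We write $Z^\beta=\prod Z_i^{b_i}$, $\theta_i=Z_i\,\partial/\partial Z_i$, and $Q^d=Z^d$ for $d\in H_2(X,\bZ)$. Let $\Eff$ be the monoid of integral points of the Mori cone. This cone is spanned by the toric curves.

For $v\in N$, let $\beta(v)$ be the unique class with boundary $v$ whose coefficients are non-negative and supported on a cone of the fan. Nef divisors correspond to convex piecewise linear functions. Hence, if all $b_i\ge0$, both $\beta-\beta(\partial\beta)$ and the class $d$ in \eqref{split} lie in $\Eff$. In particular the class of a stable disk has the form $\beta(v)+d'$ with $d'\in\Eff$.

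The letter $I$ always denotes a subset of $\{1,\ldots,m\}$ with at least two elements. We call $I$ a {\em cone} if $V_I=\bigcap_{i\in I}D_i$ is non-empty. There is one variable $t_I$ for each cone. We put $\partial_I=\partial/\partial t_I$ if $I$ is a cone, and $\partial_I=0$ otherwise. Let $R$ be the ring of series
\begin{equation}\label{expansion}
f=\sum_\fm\fm f_\fm,
\end{equation}
where $\fm$ runs over the monomials $Q^d\prod t_I^{c_I}$ with $d\in\Eff$ and $c_I\ge0$, and each $f_\fm$ is a finite $\bQ$-linear combination of the $Z^{\beta(v)}$. The symbol $\equiv$ means equality of the terms with $\fm=1$.

Modulo $Q$ and $t$, the ring $R$ is the Stanley-Reisner ring, which is $H_G^*(X)$ via $Z_i\mapsto D_i$. So we regard each $f_\fm$ as an element of $H_G^*(X)$. The cup product $D_I=\prod_{i\in I}D_i$ is the equivariant class of $V_I$, and a character $u\in M$ equals $\sum_j\langle u,v_j\rangle D_j$.

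By \eqref{split}, $R$ is a subring of the domain $\bQ[x^{\pm1}][[Q,t]]$, where $x_i=Z_i$ for $i\le n$. If $w_1,\ldots,w_n\in M$ is the basis dual to $v_1,\ldots,v_n$, then
\begin{equation}\label{xdx}
x_i\frac{\partial}{\partial x_i}=\sum_{j=1}^m\langle w_i,v_j\rangle\theta_j.
\end{equation}
For $j>n$, $\theta_j$ kills the $x_i$ and acts on $\bQ[[Q,t]]$ as the derivation $\vartheta_j$ given by $\vartheta_jQ^d=(D_j\cdot d)Q^d$.

\subsection{Open Gromov-Witten invariants}\label{sec_def}
We recall the construction in \cite[\S11]{FOOO1} and \cite[\S6]{FOOO2}. Consider the moduli space of stable disks of class $\beta$ with one boundary marked point and $l$ interior marked points, the latter mapped to proper toric subvarieties $V_1,\ldots,V_l$. The compact torus acts freely on it, and the quotient has even virtual dimension. Inductively, one chooses equivariant Kuranishi structures and transverse equivariant multisections, compatible with forgetting boundary marked points and with the breaking of disks. If the quotient has virtual dimension zero, $n(\beta;V_1,\ldots,V_l)$ is the weighted number of zeros in it. Otherwise the invariant is zero.

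A zero on the boundary would give a zero in a quotient of virtual dimension at most $-2$. There is no such zero, even in a generic one-parameter family of choices. So the invariant is independent of the choices (\cite[Lemma 11.7]{FOOO1}, \cite[Lemma 6.8]{FOOO2}). The fibers $\bT$ are the orbits of the compact torus in the open $G$-orbit, and $G$ permutes them transitively, so the invariant depends neither on $\bT$ nor on the K\"ahler form. We have $n_{\beta_i}=1$ \cite{CO,FOOO1}, and inserting a divisor $D_i$ multiplies an invariant by $\beta\cdot D_i$ \cite[Lemma 9.2]{FOOO2}.

The {\em potential with bulk} is
$$W^\tau=\sum_\beta\sum_{l\ge0}\frac1{l!}\,n(\beta;\tau,\ldots,\tau)Z^\beta.$$
By the dimension constraint it lies in $R$, and $W^\tau\equiv Z_1+\cdots+Z_m$. Setting $t=0$ gives $W$.

\subsection{Two known theorems}
Let $\Lambda_0$ be the Novikov ring over $\bC$, with variable $T$ and maximal ideal $\Lambda_+$. Given a K\"ahler class $\omega$ and numbers $\omega_I\in(0,\infty]$, specialize $Q^d$ to $T^{\omega(d)}$ and $t_I$ to $T^{\omega_I}$, where $T^\infty=0$. The Jacobian ring $\Jac(W^\tau)$ is the quotient of the completion of $\bigoplus_v\Lambda_0Z^{\beta(v)}$ by the closure of the ideal generated by the $x_i\,\partial W^\tau/\partial x_i$.

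\begin{thm}[{\cite[Theorem 1.1.1]{FOOO3}}; see also \cite{Sm}]\label{thmKS}
For every compact toric K\"ahler manifold there is an isomorphism of $\Lambda_0$-algebras from $H^*(X,\Lambda_0)$, with the big quantum product at $\tau$, to $\Jac(W^\tau)$. It sends $D_i$ to $\theta_iW^\tau$ and $[V_I]$ to $\partial_IW^\tau$.
\end{thm}

In particular $\Jac(W^\tau)$ has no $T$-torsion. Also, by the Stanley-Reisner presentation, $Z_i\mapsto D_i$ and $\Lambda_+\mapsto0$ define a ring homomorphism
\begin{equation}\label{reduction}
\Jac(W^\tau)\longrightarrow H^*(X,\bC).
\end{equation}

If $X$ is semi-Fano, then $W=A_1+\cdots+A_m$ with $A_i=Z_i\sum_dn_{\beta_i+d}Q^d$. Call a vector $a=(a_j)_{j\ne i}$ of non-negative integers {\em balanced at $i$} if $\sum_ja_j(v_j-v_i)=0$. Put $|a|=\sum a_j$ and
\begin{equation}\label{g}
g_i(A)=\sum_{\substack{a\ne0\\ \text{balanced at }i}}\frac{(-1)^{|a|}(|a|-1)!}{\prod_ja_j!}\prod_{j\ne i}\Big(\frac{A_j}{A_i}\Big)^{a_j}
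=-\CT\log\Big(1+\sum_{j\ne i}\frac{A_j}{A_i}\xi^{v_j-v_i}\Big),
\end{equation}
where $\CT$ is the constant term in the auxiliary variables $\xi$. With the mirror map written out, the main theorem of Chan, Lau, Leung and Tseng reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{CLLT}}]\label{thmCLLT}
If $X$ is semi-Fano, then
\begin{equation}\label{system}
A_i=Z_i\exp g_i(A),\qquad i=1,\ldots,m.
\end{equation}
\end{thm}

This system has a unique solution in which each $A_i/Z_i$ is a series in $Q$ with constant term $1$, and iteration converges to it.

\section{Disk counting and equivariant GW invariants}\label{sec_GW}

\subsection{A fact on locality}
We need one comparison between moduli spaces of disks in different toric manifolds.

\begin{lem}\label{local}
Let $U$ be a smooth toric variety, $\gamma$ a disk class in $U$, and $V_1,\ldots,V_l$ proper toric subvarieties of $U$. Let $Y$ be a compact toric K\"ahler manifold containing $U\times(\bC^*)^r$ as a toric open subset, and suppose that every stable disk in $Y$ of class $\gamma$ has its image in this subset. Then the invariant of $Y$ with class $\gamma$ and insertions $\overline{V_j\times(\bC^*)^r}$ depends only on $U$, $\gamma$ and the $V_j$.
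\end{lem}

\begin{proof}
Suppose that a stable disk of class $\gamma$ breaks into pieces, one of which has class $\gamma'$. After translation by the compact torus, any stable disk of class $\gamma'$ can take the place of this piece. So the hypothesis also holds for $\gamma'$, and hence for all the moduli spaces which enter the inductive construction for $\gamma$.

By the maximum principle, all these disks have constant projection to $(\bC^*)^r$. Each moduli space is therefore the product of $(S^1)^r$ with the corresponding moduli space for $U$, which is thus compact. The linearized Cauchy-Riemann operator is the direct sum of the one for $U$ and the standard operator on the trivial bundle pair $(\bC^r,\bR^r)$. In genus zero the latter is surjective, and its kernel is the tangent space of $(S^1)^r$.

Make the choices of Section \ref{sec_def} for the moduli spaces of $U$. Their products with $(S^1)^r$ are then valid choices for $Y$: equivariance, transversality and the compatibilities are inherited. So are the orientations, which come from the invariant trivialization of the tangent bundle of the fiber. After division by the compact torus, we are counting the same zeros for every $Y$.
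\end{proof}

\subsection{The equivariant Kodaira-Spencer map}
Let $QH_G(X)$ be $H_G^*(X)[[Q,t]]$ with the equivariant big quantum product at $\tau=\sum t_ID_I$.

\begin{prop}\label{eqKS}
There is a continuous homomorphism of $\bQ[[Q,t]]$-algebras $\psi:QH_G(X)\to R$ with $\psi(D_i)=\theta_iW^\tau$ and $\psi(D_I)=\partial_IW^\tau$.
\end{prop}

Modulo $Q$ and $t$, $\psi$ is the identity of $H_G^*(X)$, so it is in fact an isomorphism.

\begin{proof}
{\em Step 1: the equations to be proved.} Choose $\omega$ and finite $\omega_I$ generically, so that distinct monomials $\fm=Q^d\prod t_I^{c_I}$ have distinct {\em weights} $\omega(d)+\sum c_I\omega_I$. Only finitely many monomials have weight below a given bound.

The homomorphism $\bQ[\xi_1,\ldots,\xi_m][[Q,t]]\to QH_G(X)$, $\xi_i\mapsto D_i$, is surjective, because it is so modulo $Q$ and $t$. For each $I$, choose a preimage $\cR_I\equiv\prod_{i\in I}\xi_i$ of $D_I$. The coefficient of lowest weight of an element of the kernel lies in the Stanley-Reisner ideal. Hence the kernel is the closure of the ideal generated by those $\cR_I$ for which $I$ is not a cone. It is therefore enough to show that
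$$\varepsilon_I:=\cR_I(\theta_1W^\tau,\ldots,\theta_mW^\tau)-\partial_IW^\tau$$
vanishes for every $I$.

{\em Step 2: approximations to the Borel construction.} For integers $K\ge1$ and $h\ge n$, let
$$Y=\big(X\times(\bC^{K+1}\setminus0)^h\big)/(\bC^*)^h,$$
where the first $n$ factors of $(\bC^*)^h$ act on $X$ through an isomorphism with $G$ and the others act trivially on $X$. This is a projective toric manifold, fibered over $(\bP^K)^h$ with fiber $X$. Its toric divisors are the $D_i^Y$, which restrict to $D_i$ on the fibers, and the pull-backs $H$ of the coordinate hyperplanes. Let $\eta_H$ be the basic disk class of $H$, and $Z_H=Z^{\eta_H}$. If $\lambda_1,\ldots,\lambda_h$ are the hyperplane classes, the first $n$ of which correspond to a basis of $M$, then
\begin{equation}\label{HY}
H^*(Y)=H_G^*(X)[\lambda_{n+1},\ldots,\lambda_h]/(\lambda_1^{K+1},\ldots,\lambda_h^{K+1}).
\end{equation}
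On $Y$ we use the bulk $\sum t_I\bigcap_{i\in I}D_i^Y$, and we call the resulting potential $W_Y^\tau$.

Call a class in the Mori cone of $Y$ {\em vertical} if it comes from a fiber. Genus zero stable maps of vertical class form the bundle over $(\bP^K)^h$ associated with the moduli space for $X$, and the same is true of the virtual class. Thus $H_G^*(X)\to H^*(Y)$ respects the quantum products modulo the $Q^d$ with $d$ non-vertical (see \cite{G1}).

Modulo the same $Q^d$, the classes in $W_Y^\tau$ have the form $\gamma+\sum k_H\eta_H$, where $\gamma=\beta(v)+d$ is a class for $X$, all $k_H\ge0$, and $S=\{H:k_H>0\}$ omits a hyperplane from each factor $\bP^K$. Take a stable disk in such a class. Each of its components has non-negative intersection number with each $H$, hence zero intersection number with each $H\notin S$. So its disk components miss these $H$, and its sphere components lie in fibers. By connectedness the whole image lies in
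$$Y\setminus\bigcup_{H\notin S}H\cong X\times\bC^S\times(\bC^*)^r.$$
By Lemma \ref{local}, the invariants of this class depend only on $\gamma$, the insertions, and the partition formed by the non-zero $k_H$. When $S$ is empty they are the invariants of $X$.

Let $\Sym=\bQ[p_1,p_2,\ldots]$ be the ring of symmetric functions, the $p_j$ being the power sums. Recording each partition by its monomial symmetric function, we obtain a series of the form \eqref{expansion} with coefficients in $H_G^*(X)\otimes\Sym$,
$$\widetilde W=W^\tau+p_1+B.$$
It does not depend on $K$ or $h$. Every term of $B$ has positive degree in $\Sym$, and $B\equiv0$. Up to any given weight, if $K$ is large, $W_Y^\tau$ agrees modulo non-vertical classes with $\widetilde W$ evaluated at the variables $Z_H$.

{\em Step 3: the induction.} We show at the same time that $B=0$ and that all $\varepsilon_I=0$. Suppose not. Let $\fm=Q^d\prod t_I^{c_I}$ be the monomial of least weight which occurs in $B$, in some $\partial_IB$ or in some $\varepsilon_I$, and let $b$ be its weight. Since $\theta_iW^\tau\equiv Z_i$, we have
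$$\cR_I(\theta_1\widetilde W,\ldots,\theta_m\widetilde W)-\partial_I\widetilde W=\fm E_I+(\text{terms of weight}>b),$$
where $E_I\in H_G^*(X)\otimes\Sym$ is given by
\begin{equation}\label{EI}
E_I=(\varepsilon_I)_\fm-(\partial_IB)_\fm+\sum_{i\in I}\big((D_i\cdot d)B_\fm+\theta_iB_\fm\big)\prod_{j\in I\setminus i}D_j.
\end{equation}

Take $K$ and $h-n$ large. Extend $\omega$ to $Y$ and add a large multiple of $\sum\lambda_a$. We get a K\"ahler class for which every non-vertical integral class in the Mori cone has area greater than $b$. By Step 2, the element $\cR_I(D_1^Y,\ldots,D_m^Y)-D_I$, computed with the quantum product of $Y$, lies in $T^b\Lambda_+H^*(Y,\Lambda_0)$. Theorem \ref{thmKS} for $Y$ now gives
$$T^bE_I\in T^b\Lambda_+\Jac(W_Y^\tau).$$
There is no torsion, so we may cancel $T^b$. By \eqref{reduction}, $E_I$ is then killed by the homomorphism
$$H_G^*(X)\otimes\Sym\longrightarrow H^*(Y),\qquad p_j\longmapsto(K+1)(\lambda_1^j+\cdots+\lambda_h^j).$$
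By \eqref{HY}, this homomorphism is injective in complex degrees up to $\min(K,h-n)$, since the first $h-n$ power sums of $\lambda_{n+1},\ldots,\lambda_h$ are algebraically independent. As $E_I$ does not depend on $Y$, we conclude that $E_I=0$ for all $I$.

The part of \eqref{EI} of degree zero in $\Sym$ gives $(\varepsilon_I)_\fm=0$. We claim that $B_\fm=0$ too. This is clear if $\fm=1$. If some $t_I$ divides $\fm$, it follows from the minimality of $\fm$, applied to $\partial_IB$. In the remaining case $d\ne0$. Let $\sigma$ be the index set of a maximal cone. The $v_j$ with $j\in\sigma$ are linearly independent, so $D_i\cdot d\ne0$ for some $i\notin\sigma$. Take $I=\sigma\cup\{i\}$, which is not a cone, and restrict \eqref{EI} to the fixed point of $\sigma$. Both $D_i$ and $\theta_iB_\fm$, which is a multiple of $D_i$, restrict to zero. What is left is
$$(D_i\cdot d)\,B_\fm|_\sigma\prod_{j\in\sigma}D_j|_\sigma=0.$$
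So $B_\fm$ vanishes at every fixed point, which proves the claim. Now \eqref{EI} gives $(\partial_IB)_\fm=0$ for all $I$. This contradicts the choice of $\fm$.
\end{proof}

\subsection{A sum over trees}
The tangent weights at a fixed point form the basis of $M$ dual to the generators of the corresponding cone. They are integral linear forms in $w_1,\ldots,w_n$, the weights at $o$. Let $C$ be a toric curve. At one of its two fixed points, let $u$ be the weight of $TC$ and $u_1,\ldots,u_{n-1}$ the other weights. Let $a_j$ be the degree of the summand of the normal bundle with weight $u_j$, so that $c_1(C)=2+\sum a_j$. For an integer $d\ge1$ put
\begin{equation}\label{edge}
h(C,d)=\frac{(-1)^dd^{2d}}{(d!)^2u^{2d}}\prod_{j=1}^{n-1}\frac{\prod_{c<0}(u_j-cu/d)}{\prod_{c\le da_j}(u_j-cu/d)},
\end{equation}
where $c$ runs over integers and common factors are cancelled. Both fixed points of $C$ give the same result.

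\begin{defn}\label{def_Phi}
A {\em decorated tree} $\Gamma$ is a finite rooted tree with at least one edge. Each vertex is labeled by a fixed point, and the root by $o$. Each edge $\epsilon$ is labeled by an integer $d_\epsilon\ge1$ and by a toric curve $C_\epsilon$ whose two fixed points are the labels of its ends. Put $d(\Gamma)=\sum d_\epsilon[C_\epsilon]$. For a vertex $\sv$, let $\eu_\sv$ be the product of the tangent weights at its label, $u_{\sv,\epsilon}$ the weight of $TC_\epsilon$ there, and $s_\sv=\sum_{\epsilon\ni\sv}d_\epsilon/u_{\sv,\epsilon}$. Define
$$\Cont(\Gamma)=\frac{\eu_{\mathrm{root}}\,s_{\mathrm{root}}^2}{|\Aut\Gamma|}\prod_\epsilon\frac{h(C_\epsilon,d_\epsilon)}{d_\epsilon}\prod_\sv\Big(\eu_\sv^{\val\sv-1}s_\sv^{\val\sv-3}\exp(s_\sv\tau|_\sv)\prod_{\epsilon\ni\sv}\frac{d_\epsilon}{u_{\sv,\epsilon}}\Big)$$
and
$$\Phi=\tau|_o+\sum_\Gamma\Cont(\Gamma)\,Q^{d(\Gamma)}\in\bQ(w)[[Q,t]].$$
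\end{defn}

This is the part of the virtual localization formula \cite{GP,Liu} for the genus zero two-point function $\langle\!\langle[o],[o]\rangle\!\rangle_\tau/(w_1\cdots w_n)$ in which the two marked points lie at the same vertex.

Extend scalars in $QH_G(X)$ from $\bQ[w]$ to $\bQ(w)$. Modulo $Q$ and $t$, the algebra becomes a product of copies of $\bQ(w)$, one for each fixed point. Idempotents lift uniquely, so there is exactly one continuous $\bQ[w][[Q,t]]$-algebra homomorphism
$$\chi:QH_G(X)\longrightarrow\bQ(w)[[Q,t]]$$
which reduces to restriction to $o$. Givental proved that the partial localization sum $\Phi$ is the canonical coordinate belonging to $\chi$. Combined with the divisor equation, his theorem says the following.

\begin{thm}[\cite{G1}, {\cite[\S3]{G2}}]\label{thmG}
We have $\chi(D_I)=\partial_I\Phi$ for all $I$, and $\chi(D_j)=\vartheta_j\Phi$ for $j>n$.
\end{thm}

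\subsection{Proof of Theorem \ref{thmF}}
In $\bQ[x^{\pm1}][[Q,t]]$, the potential $W^\tau$ equals $x_1+\cdots+x_n$ modulo $Q$ and $t$. So the substitution
\begin{equation}\label{subst}
w_i=x_i\frac{\partial W^\tau}{\partial x_i}
\end{equation}
identifies $\bQ[w^{\pm1}][[Q,t]]$ with $\bQ[x^{\pm1}][[Q,t]]$. By \eqref{xdx}, the right-hand side of \eqref{subst} is $\psi(w_i)$. Hence the composite
$$QH_G(X)\xrightarrow{\ \psi\ }R\subset\bQ[w^{\pm1}][[Q,t]]$$
is $\bQ[w]$-linear. It reduces to restriction to $o$, so it equals $\chi$.

Consider the Legendre transform
$$\Psi=W^\tau-\sum_iw_i-\sum_iw_i\log(x_i/w_i)\in\bQ[w^{\pm1}][[Q,t]],$$
which vanishes modulo $Q$ and $t$. By the chain rule and \eqref{subst},
$$\frac{\partial\Psi}{\partial w_i}=-\log(x_i/w_i),$$
and a derivative of $\Psi$ in $Q$ or $t$ at fixed $w$ equals the same derivative of $W^\tau$ at fixed $x$. Proposition \ref{eqKS} and Theorem \ref{thmG} then give
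$$\partial_I\Psi=\chi(D_I)=\partial_I\Phi,\qquad\vartheta_j\Psi=\chi(D_j)=\vartheta_j\Phi\quad(j>n).$$
The $D_j$ with $j>n$ span $H^2(X)$, so $\Psi=\Phi$. Thus the coefficients of $\Phi$ are Laurent polynomials, and
\begin{equation}\label{legendre}
x_i=w_ie^{-\Phi_i},\qquad W^\tau=\Phi+\sum_iw_i(1-\Phi_i).
\end{equation}
Finally, the residue of a top-degree form is invariant under the formal change of coordinates \eqref{legendre}. Therefore
$$[x^k]W^\tau=[w^0]\ W^\tau x^{-k}\det\Big(\frac{\partial\log x_i}{\partial\log w_j}\Big),$$
and the coefficient of $Q^d$ in this identity is \eqref{formula}. \qed

\section{Curves of negative Chern number}\label{sec_neg}

In this section $t=0$ and $X$ is not semi-Fano, so $c_1$ is negative on some extremal ray of the Mori cone. Every toric curve has intersection number one with some toric divisor. Hence all toric curves in this ray have the same primitive class $\ell$. Let $c_1(\ell)=-\kappa$, choose $o$ on one of these curves, and let $y_d\in\bQ[w^{\pm1}]$ be the coefficient of $Q^{d\ell}$ in $\Phi$. By extremality, $y_d$ is the sum of $\Cont(\Gamma)$ over the trees for which every $C_\epsilon$ has class $\ell$ and $\sum d_\epsilon=d$.

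\subsection{A $p$-adic estimate}
For a prime $p$, let $\nu$ be the Gauss valuation on $\bQ(w)$. On a Laurent polynomial it is the least $p$-adic order of a coefficient. It does not depend on the basis of $M$, so every tangent weight has valuation zero. For $d=bp^f$ with $p\nmid b$, put
$$L(d)=\sum_{c=1}^d\max(0,f-\ord_pc)=d\sum_{j=1}^f(1-p^{-j}).$$
For $q=p^e$ we have $L(q)=eq-\frac{q-1}{p-1}$.

\begin{lem}\label{estimate}
\begin{enumerate}[(1)]
\item If $d<p$, then $\nu(y_d)\ge0$.
\item For all but finitely many prime powers $q=p^e$, we have
$$\nu(y_q)=-e-\kappa L(q),$$
and there is a number $\rho<\kappa L(q)/q$ such that $\nu(y_d)\ge\frac1{p-1}-\rho d$ for $1\le d<q$.
\end{enumerate}
\end{lem}

\begin{proof}
We estimate the factors of $\Cont(\Gamma)$ in turn, writing the degree of an edge as $d=bp^f$ with $p\nmid b$.

{\em Edges.} In \eqref{edge}, $\nu(u_j-cu/d)=-\max(0,f-\ord_pc)$. This is periodic in $c$ with period $d$, and it vanishes when $d\mid c$. So the $j$-th factor has valuation $a_jL(d)$, whatever the sign of $a_j$. Moreover $\ord_p(d^d/d!)=L(d)-\ord_pb!$. Since $2+\sum a_j=-\kappa$, we get
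\begin{equation}\label{nuedge}
\nu\big(h(C,d)/d\big)=-\kappa L(d)-f-2\ord_pb!.
\end{equation}

{\em Vertices.} At the root, where we include the factor $\eu_{\mathrm{root}}s_{\mathrm{root}}^2$, and at vertices of valence at least three, the exponent of $s_\sv$ is non-negative. These vertices contribute factors of non-negative valuation. A leaf other than the root contributes $u/d$, of valuation $-f$, and each edge has at most one such leaf. A bivalent vertex other than the root contributes $\eu_\sv/(u/d+u'/d')$. Here $u$ and $u'$ belong to one basis of $M$. So the valuation is non-negative unless $u=u'$ and $f=f'$, and in all cases it is at least $-\ord_p(b+b')\ge-(b+b')/(p-1)$.

{\em Automorphisms.} The group $\Aut\Gamma$ acts faithfully on the edges. If there are $E$ of them, then $\ord_p|\Aut\Gamma|\le\ord_pE!\le(E-1)/(p-1)$.

If $\sum d_\epsilon<p$, none of these factors has negative valuation, which proves (1). In general, adding up and using $\ord_pb!\le b/(p-1)$, we obtain
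\begin{equation}\label{treebound}
\nu(\Cont\Gamma)\ge\frac1{p-1}-\sum_\epsilon d_\epsilon\rho_{f_\epsilon},\qquad
\rho_f=\kappa\sum_{j=1}^f(1-p^{-j})+p^{-f}\Big(2f+\frac5{p-1}\Big).
\end{equation}
Put $\rho=\max_{f<e}\rho_f$. We have $\rho<\kappa L(q)/q$ as soon as
$$p^{-f}\Big(2f+\frac5{p-1}\Big)<(e-f)\Big(1-\frac1p\Big)\qquad\text{for }0\le f<e.$$
This holds for $p\ge7$, where the left side is at most $5/6$ and the right side at least $6/7$. It also holds for $e\ge15$, since the left side is always at most $5$, and is less than $1/2$ for $f\ge5$. Only finitely many $q$ are excluded. For the others, \eqref{treebound} gives the bound on $y_d$ for $d<q$. It also shows that every tree of total degree $q$ with more than one edge has valuation greater than $-\kappa L(q)$.

There remain the trees with one edge of degree $q$. There is one for each toric curve $C_i$ of class $\ell$ through $o$, where the index is chosen so that $C_i$ has tangent weight $w_i$ at $o$. Its contribution is $-w_1\cdots w_n\,h(C_i,q)/q$, of valuation $-e-\kappa L(q)$ by \eqref{nuedge}. We must exclude cancellation among these trees.

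Multiply by $p^{e+\kappa L(q)}$ and reduce modulo $p$. If $q\nmid c$, the factor $u_j-cw_i/q$ reduces, after rescaling, to a multiple of $w_i$. The factors with $q\mid c$ are those of $h(C_i,1)$. So the reduction is a non-zero constant times
$$w_1\cdots w_n\,h(C_i,1)\,w_i^{\kappa(q-1)}\in\bF_p(w).$$
Fix one of the indices $i$ and consider degrees as rational functions of $w_i$. The $i$-th term has degree $\kappa(q-1)+O(1)$ and the others have degree $O(1)$, with constants depending only on $X$. So the sum is non-zero for large $q$.
\end{proof}

\subsection{Denominators}
\begin{prop}\label{propden}
Formula \eqref{denominator} holds for all but finitely many prime powers $q$.
\end{prop}

\begin{proof}
Let $\beta=q\ell+\sum k_i\beta_i$ and expand \eqref{formula}. By extremality only $y_1,\ldots,y_q$ appear. The terms which involve $y_q$ are
$$y_q+\sum_i\Big(k_i-w_i\frac{\partial}{\partial w_i}\Big)\Big((w_1+\cdots+w_n)\frac{\partial y_q}{\partial w_i}\Big),$$
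and the sum over $i$ has no $w^k$ term. Every other term is an integer multiple of a monomial, times $1/s!$ from the exponential, times a product of derivatives (of order zero, one or two) of $y_{d_1},\ldots,y_{d_r}$. Here $r\ge s$, each $d_j<q$, and $\sum d_j=q$. Differentiation does not lower $\nu$, and $\ord_ps!\le s/(p-1)$. By Lemma \ref{estimate}, such a term has valuation at least $-\rho q>-\kappa L(q)$. Hence
$$\ord_p\big(n_\beta-[w^k]y_q\big)>-\kappa L(q)$$
for every $k$, and so $\min_k\ord_pn_\beta=\nu(y_q)=-e-\kappa L(q)$.
\end{proof}

\subsection{Differential transcendence}
\begin{prop}\label{propDT}
If $X$ is not semi-Fano, then $W$ is not differentially algebraic.
\end{prop}

\begin{proof}
Suppose that the field $\mathcal K$ generated by the $Z_i$, $W$ and the derivatives of $W$ has finite transcendence degree. Choose $j>n$ with $D_j\cdot\ell=1$; the divisor transverse to our toric curve at its other fixed point will do. Let $\vartheta$ be the derivation $\vartheta_j$ taken at fixed $w$. Then $\vartheta=\theta_j+\sum c_ix_i\,\partial/\partial x_i$, where the $c_i$ solve the linear system $\vartheta w_1=\cdots=\vartheta w_n=0$. By \eqref{subst} this system has coefficients in $\mathcal K$, and its matrix is $\operatorname{diag}(x_i)$ modulo $Q$. So $\vartheta$ preserves $\mathcal K$.

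Since $\vartheta\Phi=\theta_jW\in\mathcal K$, the series $\vartheta\Phi,\ldots,\vartheta^r\Phi$ are algebraically dependent over $\bQ$ for some $r$. Discarding the $Q^d$ with $d\notin\bN\ell$ is a ring homomorphism commuting with $\vartheta$. Hence $y=\sum y_ds^d$ satisfies an equation
$$F[y]:=F(\vartheta y,\ldots,\vartheta^ry)=0,\qquad\vartheta=s\frac{d}{ds},$$
where $F$ is a non-zero polynomial with integer coefficients.

We now follow a classical argument of Hurwitz \cite{Hu}. Take $F$ of least degree, and let $F_1,\ldots,F_r$ be its partial derivatives. The series $F_a[y]$ are not all zero. Let $b$ be the least of their orders in $s$, and put
$$P(d)=\sum_{a=1}^rd^a\,[s^b]F_a[y].$$
This is a non-zero polynomial in $d$ with coefficients in $\bQ[w^{\pm1}]$. For $d>b$, expand $F[y]$ about the truncation $y_{<d}=\sum_{i<d}y_is^i$ and take the coefficient of $s^{d+b}$. We find
$$P(d)\,y_d=-[s^{d+b}]F[y_{<d}]\in\bZ[y_1,\ldots,y_{d-1}].$$
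Now let $d=p$ be a large prime. The non-zero coefficients of $P$ have valuation zero, so $\nu(P(p))\le r$. Lemma \ref{estimate}(1) gives $\nu(y_p)\ge-r$, whereas Lemma \ref{estimate}(2) gives $\nu(y_p)=-1-\kappa(p-1)$. This is a contradiction.
\end{proof}

\section{Semi-Fano manifolds}\label{sec_nef}

In the first three subsections $X$ is semi-Fano. The piecewise linear function with value $1$ at every $v_i$ is then convex, and $\partial\Delta$ is its level set at $1$. Since the fan is smooth, the lattice points of $\partial\Delta$ are exactly $v_1,\ldots,v_m$.

\subsection{Integrality}
\begin{prop}\label{propint}
Every $n_\beta$ is an integer, and $W$ is differentially algebraic.
\end{prop}

\begin{proof}
Fix $i$ and put $u_j=A_j/A_i$. Degree by degree, we can write
$$1+\sum_{j\ne i}u_j=\prod_{a\ne0}(1-u^a)^{e_a},\qquad e_a\in\bZ.$$
A positive multiple of $a$ is balanced exactly when $a$ is. So \eqref{g} gives
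$$\exp g_i=\prod_{a\ \text{balanced at }i}(1-u^a)^{-e_a},$$
which has integer coefficients. Iterating \eqref{system} shows that the $A_i$ have integer coefficients.

As a power series in $u$, $g_i$ is the Hadamard product of $-\log(1+\sum u_j)$ with the rational series $\sum_{a\text{ balanced}}u^a$. So it is $D$-finite \cite{Lip}. Therefore the $A_j$, the $\exp g_i(A)$ and all derivatives of the $g_i$ at $A$ generate a field of finite transcendence degree. This field contains the $Z_i$ and $W$, and it is preserved by the derivations $A_j\,\partial/\partial A_j$. The $\theta_i$ are obtained from these by inverting the matrix $(\delta_{ij}-A_j\,\partial g_i/\partial A_j)$, so they preserve it too.
\end{proof}

\subsection{Edges of the fan polytope}
Let $P\subset\partial\Delta$ be a lattice polytope. By the {\em system of $P$} we mean the equations \eqref{system} for $v_i\in P$, with the variables $A_j$ for $v_j\notin P$ set to zero in \eqref{g}. Let $A_i^P$ be its solution. If $v_i$ lies on a face of $P$, then a relation among the points of $P$ which is balanced at $i$ involves only that face. So $A_i^P$ can be computed from the face. For the same reason, $A_i=A_i^P$ when $P$ is a face of $\Delta$.

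\begin{lem}\label{restrict}
Each $A_i^P$ is a sum of some of the terms of $A_i$.
\end{lem}

\begin{proof}
Let $\varphi$ be the distance to $P$, and extend it to disk classes by $\varphi(\sum b_j\beta_j)=\sum b_j\varphi(v_j)$. By convexity, $\varphi\ge0$ on the exponents of all the $g_i$, and hence on the monoid $\mathcal C$ which they generate. The series $A_i/Z_i$ lie in $\bZ[[\mathcal C]]$, and discarding the monomials with $\varphi>0$ is a ring endomorphism of $\bZ[[\mathcal C]]$. For $v_i\in P$, a term of $g_i$ survives exactly when it involves only points of $P$. So the surviving parts of these $A_i$ solve the system of $P$.
\end{proof}

The next product formula was found by Lau, Leung and Wu \cite{LLW} for toric Calabi-Yau surfaces.

\begin{lem}\label{segment}
Let $P$ be a segment, and relabel its lattice points in order as $v_0,\ldots,v_l$. Then
\begin{equation}\label{product}
\sum_{i=0}^lA_i^P\xi^i=Z_0\prod_{a=1}^l\Big(1+\xi\frac{Z_a}{Z_{a-1}}\Big).
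\end{equation}
\end{lem}

\begin{proof}
Define the $A_i^P$ by \eqref{product}. For each $i$,
$$\sum_jA_j^P\xi^{j-i}=Z_i\prod_{a\le i}\Big(1+\xi^{-1}\frac{Z_{a-1}}{Z_a}\Big)\prod_{a>i}\Big(1+\xi\frac{Z_a}{Z_{a-1}}\Big).$$
So $A_i^P/Z_i$ is a polynomial with constant term $1$ in the $Z_{a-1}Z_{a+1}/Z_a^2$, whose exponents lie in $\Eff$. Divide by $Z_i$ and take logarithms, as power series in the $l$ monomials displayed on the right. The right side has no constant term in $\xi$, and the constant term of the left side is $\log(A_i^P/Z_i)-g_i(A^P)$. Thus the $A_i^P$ solve the system of $P$.
\end{proof}

\begin{remark}\label{rem_ad}
The classes in \eqref{product} are $\beta_0+\sum_{a\in S}(\beta_a-\beta_{a-1})$ for $S\subset\{1,\ldots,l\}$. They are distinct, and after cancellation they are exactly the alternating sums of odd length along $P$. On a surface, $[D_a]=\beta_{a-1}-2\beta_a+\beta_{a+1}$ for $0<a<l$. With $s_0=s_l=0$, the class $\beta_i+\sum s_a[D_a]$ therefore occurs if and only if $s_a-s_{a-1}\in\{0,1\}$ for $a\le i$ and $s_{a-1}-s_a\in\{0,1\}$ for $a>i$. This is admissibility in the sense of \cite{CL}.
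\end{remark}

\subsection{Faces of higher dimension}
We shall use the local limit theorem in the following form. Let $f(\xi)$ be a Laurent polynomial in $r$ variables with positive coefficients, whose Newton polytope has $0$ in its interior. Let $z_0=f(\xi_*)$ be its minimum on $\bR_{>0}^r$, and $m_k=\CT f^k$. Then $m_k/z_0^k$ is the probability that a centered random walk is at the origin after $k$ steps. Hence \cite[\S7]{Sp}
\begin{equation}\label{LLT}
m_k=O(z_0^kk^{-r/2}),\qquad\text{and}\quad m_k\asymp z_0^kk^{-r/2}\ \text{along an arithmetic progression}.
\end{equation}

\begin{prop}\label{unbounded}
If some $v_i$ is not on the $1$-skeleton of $\Delta$, then the $n_\beta$ are unbounded.
\end{prop}

\begin{proof}
Among the lattice polytopes in $\partial\Delta$ of dimension at least two which have a lattice point in their relative interior, choose $P$ minimal under inclusion. Let $r=\dim P$. By minimality, the lattice points of the boundary of $P$ lie on its edges.

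We claim that $P$ has only one interior lattice point. Suppose that $v\ne v'$ are two. The ray from $v'$ through $v$ leaves $P$ through the relative interior of a proper face $F$. If $\dim F\ge1$, then the convex hull of $v'$ and $F$ is a smaller polytope of dimension at least two with $v$ in its relative interior. If $F$ is a vertex, replacing it by $v$ gives a smaller polytope of dimension $r$ with $v'$ in its relative interior. Both are impossible. We relabel the interior point as $v_0$.

By Lemma \ref{segment}, each $A_j^P$ with $j\ne0$ is a Laurent polynomial not involving $Z_0$. Its coefficients are positive, its exponents lie in $\{0,\pm1\}$, and it equals $Z_j$ when $v_j$ is a vertex of $P$. The remaining equation of the system is
$$A_0^P=Z_0\exp\sum_{k\ge1}\frac{(-A_0^P)^{-k}}k\CT\Big(\sum_{j\ne0}A_j^P\xi^{v_j-v_0}\Big)^k.$$
So the coefficient of $Z_0^{1-k}$ in $A_0^P$ is a homogeneous polynomial of degree $k$ in the other $A_j^P$. It has at most $(2k+1)^m$ monomials in $Z$, and by Lemma \ref{restrict} their coefficients are among the $n_\beta$.

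Set $Z_j=1$ for $j\ne0$, $Z_0=-s$ and $A_0^P=-z$. Then $\sum_{j\ne0}A_j^P\xi^{v_j-v_0}$ becomes a Laurent polynomial $f$ as in \eqref{LLT}, with vertex coefficients equal to $1$, and
$$s=s(z)=z\exp\Big(-\sum_{k\ge1}\frac{m_k}kz^{-k}\Big).$$
Suppose that the $n_\beta$ are bounded. Then the inverse series $z=\zeta(s)$ converges for $|s|>1$.

The function $s(z)$ is real analytic and increasing on $(z_0,\infty)$, because $s'/s=\sum_{k\ge0}m_kz^{-k-1}$. Let $s_0$ be its limit at $z_0$. We show that $s_0>1$. For $z>z_0$, $\log s(z)$ is the mean of $\log|z-f|$ over the torus $|\xi|=\xi_*$. By monotone convergence, $\log s_0$ is the mean of $\log|z_0-f|$. On this torus $\operatorname{Re}(z_0-f)>0$ outside a finite set.

Choose a vertex $v$ of $P-v_0$ with $\xi_*^v\ge1$, and lattice coordinates in which $v$ is the only exponent of $f$ with largest first coordinate. Call this coordinate $a$; then $a\ge1$. Since $r\ge2$, for almost every $(\xi_2,\ldots,\xi_r)$ on the torus the function $z_0-f$ of $\xi_1$ has positive real part on the circle $|\xi_1|=\xi_{*,1}$. Its winding number is then zero, so it has exactly $a$ zeros outside the circle. By Jensen's formula, the mean of $\log|z_0-f|$ over the circle is strictly greater than $\log\xi_*^v\ge0$. Hence $s_0>1$.

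It follows that $\zeta$ is holomorphic at $s_0$, and that $\zeta(s(z))=z$ for all $z>z_0$. If $\zeta'(s_0)\ne0$, then $s(z)$, and with it $\sum m_kz^{-k-1}$, extends holomorphically across $z_0$. By \eqref{LLT} this contradicts Pringsheim's theorem. If $\zeta'(s_0)=0$, then $z-z_0=O((s-s_0)^2)$ as $z\downarrow z_0$. But $m_k=O(z_0^k/k)$ gives $s-s_0=O\big((z-z_0)\,|\log(z-z_0)|\big)$, which is again a contradiction.
\end{proof}

\begin{prop}\label{transc}
If some $v_i$ is not on the $1$-skeleton of $\Delta$, then $W$ is not algebraic.
\end{prop}

\begin{proof}
Suppose that $W$ is algebraic. Each $A_j$ is the part of $W$ with $\partial\beta=v_j$. It is obtained from $W$ by applying a polynomial in the operators \eqref{xdx}, so it is algebraic too. The substitution $Z_j\mapsto A_j$ is an automorphism of $\bQ[x^{\pm1}][[Q]]$, so the $A_j$ are algebraically independent. Hence $\exp g_i(A)=A_i/Z_i$ is algebraic over $\bQ(A)$. In other words, $\exp g_i$ is an algebraic power series in the $u_j=A_j/A_i$. Taking a logarithmic derivative and changing the sign of $u$, we see that
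$$\Pi(u)=\sum_{a\ \text{balanced at }i}\frac{|a|!}{\prod_ja_j!}u^a$$
is algebraic. It stays algebraic if we set some of the $u_j$ to zero and the others to a single variable $s$.

Let $F$ be the face of $\Delta$ with $v_i$ in its relative interior. The vectors $v_j-v_i$, for $v_j\in F$ and $j\ne i$, span a space of dimension at least two and satisfy a linear relation with positive coefficients. The cone of non-negative relations is spanned by those of minimal support. There are two cases.

Suppose that every relation of minimal support involves just two vectors. Keep two such pairs which lie on different lines. Then $\Pi$ becomes $\sum m_ks^k$, with $m_k$ as in \eqref{LLT} and $r=2$. This grows like $|\log(1-z_0s)|$ as $s\uparrow1/z_0$, which no algebraic function does.

Otherwise some primitive relation $(a_1,\ldots,a_r)$ of minimal support has $r\ge3$. Keeping only its support, we find that
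$$\sum_{k\ge0}\frac{(|a|k)!}{(a_1k)!\cdots(a_rk)!}s^k$$
is algebraic. This is known to be false \cite{RV}, for the following reason. The ratio of consecutive coefficients, in lowest terms, is a constant times $\prod(k+\alpha)/\prod(k+\alpha')$. All parameters lie in $(0,1]$, and $\alpha'=1$ occurs $r-1\ge2$ times. By \cite[\S3]{BH}, the associated hypergeometric equation has irreducible monodromy, and the local monodromy at $0$ has a non-trivial Jordan block. The branches of a non-zero algebraic solution would span the solution space, and the monodromy group would then be finite.
\end{proof}

\subsection{Proofs of Theorems \ref{thm01} and \ref{thmZ}}

\begin{proof}[Proof of Theorem \ref{thmZ}]
By Proposition \ref{propint}, (1) implies (2) and (4). Clearly (2) implies (3). Formula \eqref{denominator} is Proposition \ref{propden}. Letting $e\to\infty$ in it, we see that (3) implies (1). Finally, (4) implies (1) by Proposition \ref{propDT}.
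\end{proof}

\begin{proof}[Proof of Theorem \ref{thm01}]
Assume (5). If $v_i$ is a vertex of $\Delta$, then $A_i=Z_i$. Otherwise $A_i$ is given by Lemma \ref{segment} for the edge containing $v_i$. By Remark \ref{rem_ad}, $W$ is the sum of the $Z^\beta$ with $\beta$ admissible. This gives (1) and (3), which imply (2) and (4) respectively.

Conversely, assume (2) or (4). Then $X$ is semi-Fano by Theorem \ref{thmZ}, and (5) follows from Proposition \ref{unbounded} or Proposition \ref{transc}.
\end{proof}

\section{Toric surfaces}\label{sec_eg}

Throughout this section $X$ is a compact toric surface and $o=D_1\cap D_2$.

\subsection{Negative curves}
A $(-2)$-curve $D_2$ multiplies $Z_2$ by $1+Q^{D_2}$. The next result shows what becomes of this factor for more negative curves.

\begin{prop}
Suppose that $D_2^2=-k\le-2$, and let
$$F(\zeta)=\sum_{d\ge1}F_d\zeta^d,\qquad F_d=\frac{(kd-1)!}{(d!)^2\,d^{(k-2)d}}.$$
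Then
\begin{align*}
\sum_{a}n_{D_2+(a-1)\beta_1+(k-a)\beta_2}\,s^a&=(1+s)(1+2s)\cdots(1+(k-1)s),\\
\sum_{d\ge0}n_{\beta_2+d(D_2+(k-2)\beta_1)}\,s^d&=\exp\sum_{d\ge1}\gamma_ds^d,
\end{align*}
where
$$\gamma_d=\frac{(-1)^{d-1}}{d^2}\,[\zeta^d]\ e^{-kdF(\zeta)}\Big(\zeta\frac{d}{d\zeta}\Big)^2F(\zeta).$$
\end{prop}

\begin{proof}
The curve $D_2$ spans an extremal ray and is the only toric curve in it. Let $y_d$ be the coefficient of $Q^{dD_2}$ in $\Phi|_{t=0}$. There is one tree of degree one, and it gives $y_1=w_1^{-1}\prod_{c=0}^{k-1}(w_2+cw_1)$. By \eqref{legendre}, $y_1(x)$ is the coefficient of $Q^{D_2}$ in $W$. This is the first formula.

Modulo $w_2^2$, a tree contributes only if all its vertices labeled $o$ have valence one. It is then a star, with a root edge of degree $d_0$ and further edges of degrees $d_1,\ldots,d_r$. At $w_2=0$ we have $h(D_2,d)/d=(-1)^dF_dw_1^{(k-2)d-1}$, and the weights at the center are $-w_1$ and $kw_1$. Therefore, modulo $w_2^2$,
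$$y_d=(-1)^{d-1}w_2w_1^{(k-2)d}\sum_{r\ge0}\ \sum_{d_0+\cdots+d_r=d}\frac{(-k)^r}{r!}d_0^2\,d^{r-2}F_{d_0}\cdots F_{d_r}=\gamma_dw_2w_1^{(k-2)d}.$$
Discard the $Q^d$ outside the ray, and put $s=Q^{D_2}x_1^{k-2}$. By \eqref{subst} and \eqref{legendre}, $x_2\,\partial W/\partial x_2=w_2=x_2\exp\sum\gamma_ds^d$ modulo $x_2^2$. This is the second formula.
\end{proof}

\begin{eg}[A $(-3)$-curve]
For $k=3$ the second series begins
$$1+2s+\tfrac12s^2+\tfrac{22}{27}s^3+\cdots.$$
In degree two there are three trees. With $P=(w_2+w_1)(w_2+2w_1)$, they give
$$y_2=-\frac{w_2P}{4w_1^3}(2w_2+w_1)(2w_2+3w_1)(2w_2+5w_1)+\frac{w_2^2P^2}{w_1^3}+\frac{w_2(w_2+3w_1)P^2}{2w_1^3}.$$
The coefficient of $Q^{2D_2}$ in $W$ is $y_2+\frac12\sum w_i(\partial y_1/\partial w_i)^2$ evaluated at $w=x$, namely
$$\frac{2x_2^4}{x_1}+\frac{21}4x_2^3+\frac{15}4x_1x_2^2+\frac12x_1^2x_2.$$
So $n_{2D_2+3\beta_2}=21/4$ on $\bF_3$, and on every toric surface in which $D_2$ is a $(-3)$-curve.
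\end{eg}

\subsection{Point insertions and discussion}
Theorem \ref{thmF} with $\tau=t\cdot o$ gives the invariants with insertions at a fixed point which were left open in \cite[\S5]{CL}. For instance, modulo $Q$ we have $\Phi=tw_1w_2$. For $\beta=a\beta_1+b\beta_2$ with $a,b\ge1$, the right side of \eqref{formula} is
$$[w_1^aw_2^b]\,(w_1+w_2-tw_1w_2)\,e^{t(aw_2+bw_1)}(1-t^2w_1w_2)=\frac{a^{b-1}b^{a-1}}{a!\,b!}t^{a+b-1}.$$
Hence, on every toric surface,
$$n(a\beta_1+b\beta_2;\underbrace{o,\ldots,o}_{a+b-1})=\frac{(a+b-1)!}{a!\,b!}\,a^{b-1}b^{a-1}.$$

We close with two limits of our results. First, Theorems \ref{thm01} and \ref{thmZ} concern $W$ in the coordinates singled out by equivariant perturbations, and the properties in them are not preserved by changes of coordinates. They are thus consistent with the Laurent polynomial with integer coefficients which Auroux \cite{A} obtained for $\bF_3$ from a non-equivariant perturbation. Second, for semi-Fano $X$, Proposition \ref{unbounded} allows condition (2) of Theorem \ref{thm01} to be weakened to boundedness of the $n_\beta$. We do not know whether the $n_\beta$ can be bounded when $X$ is not semi-Fano.

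\begin{thebibliography}{99}

\bibitem{A}
D.~Auroux, \emph{Special Lagrangian fibrations, wall-crossing, and mirror symmetry}, Surv. Differ. Geom., vol.~13, Int. Press, 2009, pp.~1--47.

\bibitem{BCHL}
S.~Bardwell-Evans, M.-W.~M. Cheung, H.~Hong, and Y.-S. Lin, \emph{Scattering diagrams from holomorphic discs in log Calabi-Yau surfaces}, arXiv:2110.15234.

\bibitem{BGL}
P.~Berglund, T.~Gr\"afnitz, and M.~Lathwood, \emph{Gromov-Witten invariants and mirror symmetry for non-Fano varieties via tropical disks}, arXiv:2404.16782.

\bibitem{BH}
F.~Beukers and G.~Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem{CL}
K.~Chan and S.-C. Lau, \emph{Open Gromov-Witten invariants and superpotentials for semi-Fano toric surfaces}, Int. Math. Res. Not. (2014), 3759--3789; arXiv:1010.5287.

\bibitem{CLLT}
K.~Chan, S.-C. Lau, N.~C. Leung, and H.-H. Tseng, \emph{Open Gromov-Witten invariants, mirror maps, and Seidel representations for toric manifolds}, Duke Math. J. \textbf{166} (2017), 1405--1462; arXiv:1209.6119.

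\bibitem{CO}
C.-H. Cho and Y.-G. Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. \textbf{10} (2006), 773--814.

\bibitem{FOOO1}
K.~Fukaya, Y.-G. Oh, H.~Ohta, and K.~Ono, \emph{Lagrangian Floer theory on compact toric manifolds I}, Duke Math. J. \textbf{151} (2010), 23--174.

\bibitem{FOOO2}
\bysame, \emph{Lagrangian Floer theory on compact toric manifolds II: bulk deformations}, Selecta Math. (N.S.) \textbf{17} (2011), 609--711.

\bibitem{FOOO3}
\bysame, \emph{Lagrangian Floer theory and mirror symmetry on compact toric manifolds}, Ast\'erisque \textbf{376} (2016); arXiv:1009.1648.

\bibitem{G1}
A.~Givental, \emph{Equivariant Gromov-Witten invariants}, Int. Math. Res. Not. (1996), 613--663.

\bibitem{G2}
\bysame, \emph{Elliptic Gromov-Witten invariants and the generalized mirror conjecture}, Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Scientific, 1998, pp.~107--155; arXiv:math/9803053.

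\bibitem{GI}
E.~Gonz\'alez and H.~Iritani, \emph{Seidel elements and potential functions of holomorphic disc counting}, Tohoku Math. J. \textbf{69} (2017), 327--368.

\bibitem{GP}
T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999), 487--518.

\bibitem{GRZ}
T.~Gr\"afnitz, H.~Ruddat, and E.~Zaslow, \emph{The proper Landau-Ginzburg potential is the open mirror map}, arXiv:2204.12249.

\bibitem{GS}
M.~Gross and B.~Siebert, \emph{Local mirror symmetry in the tropics}, Proceedings of the ICM (Seoul, 2014), vol.~II.

\bibitem{HLZ}
H.~Hong, Y.-S. Lin, and J.~Zhao, \emph{Bulk-deformed potentials for toric Fano surfaces, wall-crossing and period}, arXiv:1812.08845.

\bibitem{Hu}
A.~Hurwitz, \emph{Sur le d\'eveloppement des fonctions satisfaisant \`a une \'equation diff\'erentielle alg\'ebrique}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{6} (1889), 327--332.

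\bibitem{I}
H.~Iritani, \emph{A mirror construction for the big equivariant quantum cohomology of toric manifolds}, Math. Ann. \textbf{368} (2017), 279--316.

\bibitem{J}
H.~Jing, \emph{On SYZ mirrors of Hirzebruch surfaces}, arXiv:2504.01889.

\bibitem{KLZ}
Y.~Kim, S.-C. Lau, and X.~Zheng, \emph{$T$-equivariant disc potential and SYZ mirror construction}, Adv. Math. \textbf{430} (2023).

\bibitem{LLW}
S.-C. Lau, N.~C. Leung, and B.~Wu, \emph{Mirror maps equal SYZ maps for toric Calabi-Yau surfaces}, Bull. Lond. Math. Soc. \textbf{44} (2012), 255--270.

\bibitem{Lip}
L.~Lipshitz, \emph{The diagonal of a $D$-finite power series is $D$-finite}, J. Algebra \textbf{113} (1988), 373--378.

\bibitem{Liu}
C.-C.~M. Liu, \emph{Localization in Gromov-Witten theory and orbifold Gromov-Witten theory}, Handbook of moduli, vol.~II, Int. Press, 2013, pp.~353--425.

\bibitem{RV}
F.~Rodriguez-Villegas, \emph{Integral ratios of factorials and algebraic hypergeometric functions}, arXiv:math/0701362.

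\bibitem{Sm}
J.~Smith, \emph{Quantum cohomology and closed-string mirror symmetry for toric varieties}, Q. J. Math. \textbf{71} (2020); arXiv:1802.00424.

\bibitem{Sp}
F.~Spitzer, \emph{Principles of random walk}, 2nd ed., Springer, 1976.

\bibitem{T}
C.~Teleman, \emph{Gauge theory and mirror symmetry}, Proceedings of the ICM (Seoul, 2014), vol.~II.

\end{thebibliography}

\end{document}
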